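# Singular Siegel modular forms modulo prime powers are combinations of theta series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böcherer and Kikuta conjectured that every mod $p^m$ singular Siegel modular form is congruent to a true singular form. They proved this when the degree is at least twice the $p$-rank $r$ and $p>r+1$. We prove it for every prime, degree, level and character, in integral and half-integral weight. We also bound the lattices whose theta series occur, which proves their conjecture on forms of minimal weight. For $p\ge 2n+3$, integral weight, quadratic character and level prime to $p$, we give a basis of the mod $p$ singular forms of degree $n$.

## 1. Introduction

### Notation

Fix a prime $p$ and a valuation ring $\mathcal O$ of $\overline{\mathbb Q}\subset\mathbb C$ above $p$, with maximal ideal $\mathfrak m$. All modular forms have algebraic Fourier coefficients. A series is *integral* if its coefficients lie in $\mathcal O$. Two series, integral or not, are congruent modulo an ideal if all coefficients of their difference lie in it. Put $\mathbf e(x)=e^{2\pi ix}$ and $q=\mathbf e(\tau)$.

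For $k\in\frac12\mathbb Z$, let $M^n_k(N,\chi)$ be the space of Siegel modular forms of degree $n$, weight $k$ and character $\chi$ on $\Gamma_0^{(n)}(N)$. If $k\notin\mathbb Z$, we assume $4\mid N$ and use the theta multiplier, as in [BK1]. Let $\chi_p$ be the $p$-component of $\chi$.

Let $0\le r<n$, and let $\mathfrak a\subset\mathfrak m$ be a nonzero ideal, for example $p^m\mathcal O$. An integral form $F=\sum a_F(T)\mathbf e(\operatorname{tr}TZ)$ is **singular modulo $\mathfrak a$ of rank $r$** if $a_F(T)\in\mathfrak a$ whenever $\operatorname{rank}T>r$, and $a_F(T)$ is a unit for some $T$ of rank $r$.

A *lattice* is a positive definite even lattice $(L,Q)$, with $(x,x)=2Q(x)$ and dual $L^\#$. Its level is the least $\nu\ge1$ with $\nu Q(L^\#)\subset\mathbb Z$. Its theta series
$$\theta_L^{(n)}=\sum_{x\in L^n}\mathbf e(\operatorname{tr}T(x)Z),\qquad T(x)=\tfrac12\big((x_i,x_j)\big),$$
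lies in $M^n_{r/2}(\nu,\chi_L)$, where $r=\operatorname{rank}L$ and $\chi_L^2=1$ [AZ]. If $d_1,\dots,d_r$ are the $p$-parts of the elementary divisors of the Gram matrix of $(\ ,\ )$, put
$$w(L)=\tfrac12(d_1+\dots+d_r).$$

The coefficients of a form $F$ as above are $GL_n(\mathbb Z)$-invariant. Indeed, they transform by a character of the determinant, and a singular $T$ has an automorphism of determinant $-1$. For any series $H$ with invariant coefficients and any lattice $L$ of rank at most $n$, put $a_H(L)=a_H(T(x))$, where $x_1,\dots,x_n$ generate $L$. The *primitive coefficients* [BR] are defined by
$$a_H(L)=\sum_{K\supseteq L}a_H^*(K),$$
where $K$ runs over the even overlattices of $L$ in $L\otimes\mathbb Q$. If $L$ and $L'$ have the same rank, sorting the embeddings $L\to L'$ by the preimage of $L'$ in $L\otimes\mathbb Q$ gives
$$a^*_{\theta_{L'}}(L)=|O(L)|\ \text{ if }L\cong L',\qquad a^*_{\theta_{L'}}(L)=0\ \text{ otherwise}.\tag{1}$$

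### Previous results

Over $\mathbb C$, singular forms on $\Gamma_0^{(n)}(N)$ are combinations of theta series (Freitag [Fr]). For odd $p$ and $\chi_p^2=1$, Böcherer and Kikuta [BK1] proved that a form singular modulo $p^m$ of rank $r$ satisfies $2k\equiv r \pmod{(p-1)p^{m-1}}$. They studied nonquadratic characters in [BK3] and extended the weight congruence to vector-valued forms in [BK4].

The strongest structural result I know is [BK2, Theorem 3.2]. It assumes integral weight, rational coefficients, $\chi^2=1$, and
$$n\ge 2r,\qquad p>r+1.$$
It says that $F$ is congruent modulo $p^m$ to a $\mathbb Z_{(p)}$-combination of theta series of rank $r$ and level dividing $Np^e$, with no information on $e$. That paper makes three conjectures.

* Conjecture 3.1: every mod $p^m$ singular form is congruent to a true singular form.
* Conjecture 3.4: the theorem holds without the two displayed hypotheses.
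* Conjecture 3.5: for $m=1$, $p\ge n+3$ and the smallest possible weights $k=\frac r2+\frac{p-1}2$ or $\frac r2+p-1$, levels dividing $Np$ suffice. They prove this for $N=1$, $r=2$.

In the converse direction, Skoruppa [Sk] showed for $p\ge5$ that the *elliptic* theta series of a lattice of $p$-power level is congruent to a level one form of weight $w(L)$. Böcherer and Nagaoka [BN2] have related results in higher degree for level $p$.

### New results

**Theorem 1.** *Let $p,N,\chi,k$ be arbitrary, and let $F\in M_k^n(N,\chi)$ be singular modulo $\mathfrak a$ of rank $r<n$.*

(a) *We have $y^{2k}\chi_p(y)^2\equiv y^r \pmod{\mathfrak a}$ for all $y\in\mathbb Z_{(p)}^\times$.*

(b) *There are finitely many lattices $L$ of rank $r$ and level dividing $Np^e$ for some $e$, and numbers $c_L$ in the coefficient field of $F$, such that*
$$F\equiv\sum_L c_L\theta_L^{(n)}\pmod{\mathfrak a}.$$

(c) *If $p>r+1$, one can sum over the classes $L$ with $a_F^*(L)\notin\mathfrak a$ and take $c_L=a_F^*(L)/|O(L)|\in\mathcal O$.*

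Part (a) contains the weight congruence of [BK1], and (b) proves Conjecture 3.1. Part (c) removes the hypothesis $n\ge2r$, as Conjecture 3.4 predicts. The rest of that conjecture is false as stated: for $p=r+1$ the $c_L$ cannot always be chosen integral (end of §6).

Put $\iota(t)=[SL_2(\mathbb Z):\Gamma_0(p^t)]$. Thus $\iota(0)=1$, and $\iota(t)=(p+1)p^{t-1}$ for $t\ge1$.

**Theorem 2.** *In the setting of Theorem 1, let $p^t\,\|\,N$. Every lattice $L$ of rank $r$ with $a_F^*(L)\notin\mathfrak a$ has level dividing some $Np^e$ and satisfies*
$$w(L)\le k\,\iota(t).$$

**Corollary.** *If $p$ is odd and $2k\le p(p-1)$, these lattices have level dividing $Np$. In particular, Conjecture 3.5 of [BK2] holds.*

*Proof.* The $p$-part of the level is $\max d_i$, and $d_i\le 2k\,\iota(t)<p^{t+2}$. In Conjecture 3.5 we have $p>r+1$ and $2k\le3(p-1)$, so this bound and Theorem 1(c) apply. ∎

**Theorem 3.** *Let $p$ be odd.*

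(a) *Let $L$ be a lattice of rank less than $n$ with $p\nmid|O(L)|$. The least $k$ such that $\theta_L^{(n)}$ is congruent modulo $\mathfrak m$ to a form in some $M^n_k(N,\chi)$ with $p\nmid N$ is exactly $w(L)$.*

(b) *Let $p\ge2n+3$, $p\nmid N$, $k\in\mathbb Z$ and $\chi^2=1$. Consider the space of reductions modulo $\mathfrak m$ of integral forms in $M^n_k(N,\chi)$ whose rank $n$ coefficients lie in $\mathfrak m$. A basis is given by the $\theta_L^{(n)}$, where $L$ runs over the classes of even rank $r<n$ and level dividing some $Np^e$ such that $w(L)\le k$ and*
$$x^k\chi(x)\equiv x^{r/2}\chi_L(x)\pmod{\mathfrak m}\quad\text{for all integers $x$ prime to }Np.\tag{2}$$

For example, let $p=23$, $k=12$, $N=1$ and $3\le n\le10$. The space in (b) then has dimension two, with basis the theta series of $x^2+xy+6y^2$ and $2x^2+xy+3y^2$.

The use of Fourier–Jacobi coefficients comes from [BK1], and the expansion in primitive coefficients from [Fr, BK2]. We isolate a single lattice in a Jacobi form of degree one, which requires only $n>r$. We then bound that lattice by counting zeros at cusps. For small $p$ this gives theta series of several ranks, with denominators. A $p$-adic family of singular forms brings them all to rank $r$.

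## 2. Congruences between elliptic modular forms

We use two standard results.

**(Q) The Igusa–Katz $q$-expansion principle** ([K1], [K2, Ch. V], [Hi, §3.2]). Let $p\nmid M$. Let $f_j$ be finitely many forms of integral weights $k_j$ on $\Gamma(M)\cap\Gamma_1(p^t)$, with $\sum f_j\equiv0$ modulo an ideal $\mathfrak b\subseteq\mathcal O$. If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(p^t)$, and $x\in\mathbb Z_{(p)}^\times$ satisfies $x\equiv d\pmod{p^t}$, then
$$\sum x^{k_j}f_j|\gamma\equiv0\pmod{\mathfrak b}.$$
(The operator comes from an automorphism of the Igusa tower. The tower is irreducible modulo $p$, so congruences can be tested on one $q$-expansion.)

**(S) Sturm's bound** [St]. If an integral form of weight $h\in\mathbb Z$ on $\Gamma_0(p^t)$ is nonzero modulo $\mathfrak m$, its reduction has $q$-order at most $h\,\iota(t)/12$.

Let $\psi$ be a character modulo $p^t$. We say that $f$ has *type $(k,\psi)$ and $p$-level $p^t$* if it is a form of weight $k$ and character $\psi$ on $\Gamma_1(M)\cap\Gamma_0(p^t)$, for some $M$ prime to $p$.

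Let $\theta=\sum_{x\in\mathbb Z}q^{x^2}$. The slash action of $\Gamma_1(4)$ on forms of weights in $\frac12\mathbb Z$ is multiplicative and fixes $\theta$.

**Lemma 4.** *Let $p\nmid M$ and $4\mid Mp^t$. Let $f_j$ be forms on $\Gamma_1(M)\cap\Gamma_0(p^t)$ of types $(k_j,\psi_j)$, with $k_j\in\frac12\mathbb Z$. Suppose that $f=\sum f_j\equiv0\pmod{\mathfrak b}$. Then, modulo $\mathfrak b$:*

(a) *$\sum f_j|\gamma\equiv0$ for $\gamma\in\Gamma_1(4)\cap\Gamma_1(p^t)$;*

(b) *$\sum y^{2k_j}\psi_j(y)^2f_j\equiv0$ for $y\in\mathbb Z_{(p)}^\times$.*

*Proof.* Let $\mathcal E$ be the ring of sums of forms of integral weight on $\Gamma_1(Mp^t)$. Let $\bar{\mathcal E}\subset\overline{\mathbb F}_p[[q]]$ be the reduction of its integral elements. For $x\in\mathbb Z_{(p)}^\times$, let $\sigma_x$ be the operator in (Q) with $\gamma\in\Gamma_0(Mp^t)$ and $d\equiv1\pmod M$. By (Q), it induces an automorphism of $\operatorname{Frac}\bar{\mathcal E}$. This commutes with the action of $\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_p)$ on coefficients, because diamond operators commute with Galois conjugation.

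Put $u=(\theta-1)/2\in\mathbb Z[[q]]$. We claim that $\bar u\notin\operatorname{Frac}\bar{\mathcal E}$. Suppose otherwise. Take $x$ to be a quadratic nonresidue if $p$ is odd, and $x=5$ if $p=2$. Then $\sigma_x\theta^2=x\theta^2$. Since $u^2+u=(\theta^2-1)/4$, the element $u'=\sigma_x\bar u\in\mathbb F_p((q))$ satisfies
$$u'^2+u'=\overline{(x\theta^2-1)/4}.$$
Hence $u'$ has no pole, and its constant term solves $Y^2+Y=(x-1)/4$ in $\mathbb F_p$. This contradicts the choice of $x$.

Write $f=A+B$, where $A$ collects the integral weights and $B$ the others. Then $P=A+\theta B$ lies in $\mathcal E$, and $\theta f=P+2Au$. It follows that
$$P\equiv2A\equiv0\pmod{\mathfrak b}.$$
Otherwise, divide by a coefficient of $P$ or $2A$ of least valuation; one exists by bounded denominators. Reduction modulo $\mathfrak m$ then gives a nontrivial linear relation between $1$ and $\bar u$ over $\bar{\mathcal E}$, contrary to the claim.

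The sum in (a), multiplied by $\theta$, equals $P|\gamma+u\,(2A)|\gamma$. The sum in (b), multiplied by $y\theta$, equals
$$\sigma_{y^2}P+\frac{y\theta-1}{2}\,\sigma_{y^2}(2A).$$
Both vanish modulo $\mathfrak b$ by (Q), since $(y\theta-1)/2$ is integral. Finally, $\theta$ is a unit of $\mathbb Z[[q]]$. ∎

The next bound is independent of the prime-to-$p$ level.

**Lemma 5.** *Let $V$ be a form of weight $v\in\mathbb Z$ on $\Gamma_1(M)$, with $p\nmid M$, having no zeros in the upper half plane. Let $g$ and $E$ be forms of integral weight and $p$-level $p^t$, with $g$ of weight $h$. Suppose that $V$ and $E$ are integral and nonzero modulo $\mathfrak m$, and that $g\equiv VE\pmod{\mathfrak m}$. Then $v\le h\,\iota(t)$.*

*Proof.* Raise the three forms to a common power and enlarge $M$, so that all are forms on $\Gamma(M)\cap\Gamma_0(p^t)$ with trivial character. Lift the elements of $SL_2(\mathbb Z/M)$ to $\gamma_1,\dots,\gamma_I\in\Gamma_1(p^t)$, and put $\mathcal Nf=\prod_i f|\gamma_i$.

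By (Q), $\mathcal Ng\equiv\mathcal NV\cdot\mathcal NE$. Applying (Q) to $\gamma_i$ and $\gamma_i^{-1}$ shows that all $V|\gamma_i$ and $E|\gamma_i$ are integral and nonzero modulo $\mathfrak m$. The form $\mathcal NV$ has level one and no zeros, so it is a unit multiple of $\Delta^{vI/12}$. Thus $\mathcal Ng$, which has weight $hI$ on $\Gamma_0(p^t)$, has a nonzero reduction of order at least $vI/12$. Apply (S). ∎

## 3. Fourier–Jacobi coefficients

A *mixed form of level $N$* is a finite sum $H=\sum H_j$, where each $H_j\in M^n_{k_j}(N,\chi_j)$ has $GL_n(\mathbb Z)$-invariant coefficients.

Let $L$ be a lattice of rank $s<n$ with basis $b_1,\dots,b_s$. For $l\in\mathbb Z$ and $\lambda\in L^\#$, take the $n\times n$ matrix $T(\lambda,b_1,\dots,b_s,0,\dots,0)$ and replace its upper left entry $Q(\lambda)$ by $l$. Let $c(l,\lambda)$ be the coefficient of $H$ at this matrix. The matrix is semidefinite exactly when $l\ge Q(\lambda)$, and it has rank $s+1$ when $l>Q(\lambda)$. Put
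$$\phi_L(\tau,z)=\sum_{l\ge Q(\lambda)}c(l,\lambda)q^l\mathbf e((\lambda,z)),\qquad z\in L\otimes\mathbb C .$$
This is a Fourier–Jacobi coefficient of $H$. Its component coming from $H_j$ is a Jacobi form of index $L$, weight $k_j$ and character $\chi_j$ on $\Gamma_0(N)$.

Let $\phi$ be any Jacobi form of index $L$, weight $k$ and character $\chi$ on $\Gamma_0(N)$. Its transformation laws give
$$\phi(\tau,z+x\tau+y)=\mathbf e\big(-Q(x)\tau-(x,z)\big)\phi(\tau,z)\qquad(x,y\in L)$$
and, for $v\in L\otimes\mathbb Q$ and $\gamma\in\Gamma_0(N)$,
$$\phi(\cdot,v)|\gamma=\chi(d)\,\mathbf e\big(c(c\tau+d)Q(v)\big)\,\phi\big(\tau,(c\tau+d)v\big).\tag{3}$$
If $Dv\in L$, $D^2\mid c$ and $d\equiv1\pmod D$, the right side of (3) is $\chi(d)\phi(\tau,v)$. Holomorphy at the cusps is inherited from $\phi$, as in [EZ, Theorem 1.3]. Therefore, with $p^t\,\|\,N$,
$$\phi(\tau,v)\text{ has type }(k,\chi_p)\text{ and $p$-level }p^t\quad\text{for all }v\in L\otimes\mathbb Z_{(p)}.\tag{4}$$

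**Lemma 6.** *If a mixed form satisfies $\sum H_j\equiv0\pmod{\mathfrak a}$, then $\sum y^{2k_j}\chi_{j,p}(y)^2H_j\equiv0\pmod{\mathfrak a}$ for all $y\in\mathbb Z_{(p)}^\times$.*

*Proof.* Let $\phi_L'$ and $c'(l,\lambda)$ belong to the second sum. By (4) and Lemma 4(b), $\phi'_L(\tau,v)\equiv0$ for $v\in D^{-1}L$ whenever $p\nmid D$. Fourier inversion on $D^{-1}L/L$ gives
$$\sum_{\lambda'\in\lambda+DL^\#}c'(l,\lambda')\in\mathfrak a.$$
For large $D$, every $\lambda'\ne\lambda$ in this sum has $Q(\lambda')>l$. So $c'(l,\lambda)\in\mathfrak a$. Every Fourier coefficient occurs as some $c'(l,\lambda)$ for some $L$. ∎

Put $\vartheta_L(\tau,z)=\sum_{\lambda\in L}q^{Q(\lambda)}\mathbf e((\lambda,z))$.

**Lemma 7.** *Let $H$ be a mixed form of level $N$ whose coefficients of rank greater than $s$ lie in $\mathfrak a$, where $s<n$. Let $L$ have rank $s$, with $a_H^*(L)\notin\mathfrak a$. Then there are Jacobi forms $\phi_j$ of index $L$, weight $k_j$ and character $\chi_j$ on $\Gamma_0(N)$ such that*
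$$\phi:=\sum_j\phi_j\equiv\vartheta_L\pmod{\mathfrak m}.$$

*Proof.* Modulo $\mathfrak a$, only the terms of $\phi_L$ with $l=Q(\lambda)$ survive. For these,
$$c(l,\lambda)=a_H(L+\mathbb Z\lambda)=\sum_{K\supseteq L,\ \lambda\in K}a_H^*(K).$$
Hence $\phi_L\equiv\sum_{K\supseteq L}a_H^*(K)\vartheta_K\pmod{\mathfrak a}$, and the same holds for each even overlattice of $L$. Möbius inversion on the finite poset of these overlattices gives
$$\sum_{K\supseteq L}\mu(L,K)\phi_K\equiv a_H^*(L)\vartheta_L\pmod{\mathfrak a}.$$
A Jacobi form of index $K\supseteq L$ is also one of index $L$. Divide by $a_H^*(L)$, and note that $a_H^*(L)^{-1}\mathfrak a\subset\mathfrak m$. ∎

## 4. Bounding the lattices

**Lemma 8.** *For every lattice $L$ there are a sublattice $L'$ of finite index prime to $p$, a vector $x\in L$ and a series $U\in\mathbb Z[[q]]$ such that*
$$\sum_{\lambda\in x+L'}q^{Q(\lambda)}\equiv U\not\equiv0\pmod p.$$
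*Moreover, $U^2$ is a form of weight $2w(L)$ on some $\Gamma_1(M)$ with $p\nmid M$, and has no zeros in the upper half plane.*

*Proof.* Let $p$ be odd. Then $L\otimes\mathbb Z_{(p)}$ has an orthogonal basis $v_i\in L$. Write $Q(v_i)=u_id_i$, with $u_i$ a positive integer prime to $p$. Take $L'=\bigoplus\mathbb Zv_i$ and $x=0$. The theta series of $L'$ is
$$\prod_i\theta(u_id_i\tau)\equiv U:=\prod_i\theta(u_i\tau)^{d_i}.$$
Since $\theta$ has level $4$ and no zeros, $U$ has the required properties.

Let $p=2$. Then $L\otimes\mathbb Z_{(2)}$ is an orthogonal sum of unary blocks and binary blocks. The binary blocks have Gram matrices $2^f\left(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\right)$ with $b$ a unit. One of $a$, $c$, $a+b+c$ is a unit, so we may assume that $a$ is. Rescale the second basis vector by $a/b$, and clear odd denominators. We obtain an orthogonal sum $\bigoplus B_i\subset L$ of odd index in which
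$$B_i=\mathbb Zv_i\qquad\text{or}\qquad B_i=\mathbb Zv_i+\mathbb Zv_i'\ \text{ with }(v_i,v_i')=Q(v_i).$$
Write $Q(v_i)=u_i2^{f_i}$ with $u_i$ odd. The elementary divisors of $B_i$ have $2$-parts $2^{f_i+1}$ in the unary case and $2^{f_i},2^{f_i}$ in the binary case. So $w(L)=\sum2^{f_i}$.

Take $L'=\bigoplus3B_i$ and $x=\sum v_i$. A binary block has the isometric involution $v_i\mapsto v_i$, $v_i'\mapsto v_i-v_i'$. It preserves $v_i+3B_i$, and its fixed lattice is $\mathbb Zv_i$. So modulo $2$, every block contributes the factor $\sum_{a\equiv1\,(3)}q^{Q(v_i)a^2}$.

The form $\xi=\eta(9\tau)^3/\eta(3\tau)$ has weight one, level $9$ and no zeros. By [BBG],
$$3\xi=\sum_{a\equiv b\equiv1\,(3)}q^{(a^2+ab+b^2)/3}.$$
Interchanging $a$ and $b$ shows that $\xi\equiv\sum_{a\equiv1\,(3)}q^{a^2}\pmod2$. So we can take $U=\prod_i\xi(u_i\tau)^{2^{f_i}}$. ∎

**Proposition 9.** *Let $H$ and $s$ be as in Lemma 7, and let $p^t\,\|\,N$. Let $\mathcal S$ be the set of classes of lattices $L$ of rank $s$ with $a_H^*(L)\notin\mathfrak a$.*

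(a) *Each $L\in\mathcal S$ has level dividing some $Np^e$.*

(b) *If $H\in M^n_k(N,\chi)$, then $w(L)\le k\,\iota(t)$ for all $L\in\mathcal S$.*

(c) *The set $\mathcal S$ is finite.*

*Proof.* Let $L\in\mathcal S$ and take $\phi$ from Lemma 7. All congruences in this proof are modulo $\mathfrak m$.

(a) Let $v\in L^\#\cap(L\otimes\mathbb Z_{(p)})$. Then $\vartheta_L(\tau,v)=\vartheta_L(\tau,0)$, so $\phi(\tau,v)\equiv\phi(\tau,0)$. Apply $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$ to this congruence. This is allowed by (Q) if all weights are integral, and by Lemma 4(a) otherwise, since then $4\mid N$. By (3),
$$\mathbf e\big(N(N\tau+1)Q(v)\big)\,\phi\big(\tau,(N\tau+1)v\big)\equiv\phi(\tau,0).$$
On the left, the term indexed by $(l,\lambda)$ has $q$-exponent $l-Q(\lambda)+Q(\lambda+Nv)$. So the constant term is congruent to $\mathbf e(-NQ(v))$ if $Nv\in L$, and to $0$ otherwise. The constant term on the right is congruent to $1$. As $\mathbf e(-NQ(v))$ is a root of unity of order prime to $p$, we get $NQ(v)\in\mathbb Z$. This proves (a), because a power of $p$ multiplies $L^\#$ into $L\otimes\mathbb Z_{(p)}$.

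(b) Take $L',x,U$ from Lemma 8. Each character of $L/L'$ has the form $\mathbf e((\cdot,v))$ with $v\in L\otimes\mathbb Z_{(p)}$. Indeed, take any representing vector and multiply it by a large power of $p$ that is $1$ modulo $[L:L']$. Summing over one such $v$ for each character, we get
$$g:=\frac1{[L:L']}\sum_v\mathbf e(-(x,v))\,\phi(\tau,v)\equiv\sum_{\lambda\in x+L'}q^{Q(\lambda)}\equiv U.$$
By (4), $g$ is a sum of forms of types $(k_j,\chi_{j,p})$ and $p$-level $p^t$. If $H\in M_k^n(N,\chi)$, apply Lemma 5 to $g^2\equiv U^2$, with $E=1$. This gives $2w(L)\le2k\,\iota(t)$.

(c) Enlarge $N$ so that $t\ge2$. Take $g$ as above and write $g^2=A+B$, where $A$ collects the integral weights. Lemma 4(b) with $y=-1$, applied to $g^2-U^2$, gives $2B\equiv0$. Since $\theta\equiv1\pmod2$, it follows that $A+\theta B\equiv U^2$. Thus
$$\sum_i f_i\equiv U^2,$$
where the $f_i$ have $p$-level $p^t$ and types $(h_i,\psi_i)$, with integers $h_i\le2\max k_j+1$. By (Q),
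$$\sum_i b^{-h_i}\psi_i(b)^{-1}f_i\equiv b^{-2w(L)}U^2\qquad(b\in\mathbb Z,\ p\nmid b).\tag{5}$$

We equalize the weights with an Eisenstein family, a device familiar from Hida theory. Fix $D\ge3$ prime to $p$. For $j\ge3$ and $\psi$ modulo $p^t$, put
$$\mathsf E(j,\psi)=\sum_{\substack{a\ge1\\p\nmid a}}\ \sum_{\substack{b\equiv1\,(D)\\p\nmid b}}\operatorname{sgn}(b)\,b^{j-1}\psi(b)\,q^{a|b|}=q+\cdots,$$
where $b$ runs over integers of both signs. Without the condition $p\nmid a$, this is the nonconstant part of a classical Eisenstein series $G$ of character $\psi$ on $\Gamma_1(D)\cap\Gamma_0(p^t)$. So $\mathsf E(j,\psi)=G(\tau)-G(p\tau)$ has type $(j,\psi)$ and $p$-level $p^{t+1}$.

Fix an integer $h\ge2\max k_j+4$, independent of $L$. Choose $h'\ge3$ with $h'\equiv h-2w(L)\pmod{p-1}$. Then (5) gives
$$\sum_if_i\,\mathsf E(h-h_i,\psi_i^{-1})\equiv U^2\,\mathsf E(h',1).$$
The left side has type $(h,1)$, so Lemma 5 gives $2w(L)\le h\,\iota(t+1)$. Together with (a), this bounds the determinant of $L$. Only finitely many classes have given rank and bounded determinant. ∎

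Parts (a) and (b), with $H=F$ and $s=r$, prove **Theorem 2**.

## 5. A $p$-adic family of singular forms

Fix $n$ and $N$. Let $\mathcal T_j$ be the $\mathbb Q$-span of the $\theta_L^{(n)}$ with $L$ of rank $j$ and level dividing some $Np^e$. Then $\mathcal T_i\mathcal T_j\subset\mathcal T_{i+j}$.

Let $R$ be the ring of formal series $\sum_{T\ge0}a(T)\mathbf e(\operatorname{tr}TZ)$ over half-integral $T$, with $a(T)\in\mathbb Z_{(p)}$. The substitution $\mathrm{Fr}:Z\mapsto pZ$ preserves each $\mathcal T_j$ and satisfies $\mathrm{Fr}f\equiv f^p\pmod{pR}$ for $f\in R$.

Put $\delta=p-1$ if $p$ is odd and $\delta=2$ if $p=2$. Put $\beta=(1+p)^\delta$. There is a series
$$\Theta\in\mathcal T_\delta\quad\text{with}\quad\Theta\equiv1\pmod{(\beta-1)R}.$$
For odd $p$, take the theta series of the root lattice $A_{p-1}$. This lattice has level $p$ and an automorphism of order $p$ fixing only $0$. For $p=2$ we have $\beta=9$. Write $\theta_0=\theta^{(n)}_{A_1}=1+2u$ with $u\in R$, and take
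$$\Theta=2\theta_0\,\mathrm{Fr}\theta_0-\theta_0^2=1+4(\mathrm{Fr}\,u-u^2)+8u\,\mathrm{Fr}\,u\equiv1\pmod 8.$$

**Proposition 10.** *Let $\pi_j(Y)=\prod_{s=0}^{j-1}(1-\beta^{-s}Y)$. There are $b_0=1,b_1,b_2,\ldots\in R$ such that*
$$E_i:=\sum_{j\ge0}b_j\,\pi_j(\beta^i)\in\mathcal T_{i\delta}\qquad\text{for all }i\ge0.$$
*The sum is finite, since $\pi_j(\beta^i)=0$ for $j>i$.*

*Proof.* We use Dwork's lemma [He, Lemma 1.1] in the following form. If $x_m\in R$ satisfy $x_{pm}\equiv\mathrm{Fr}\,x_m\pmod{pmR}$ for all $m\ge1$, then $\exp(\sum x_mX^m/m)\in R[[X]]$. (A related use of a Frobenius lift to build binomial-type elements appears in [Ho].)

Put
$$P_m=(\mathrm{Fr}^{v_p(m)}\Theta)^m\in\mathcal T_{m\delta},\qquad x_m=\frac{P_m-1}{1-\beta^m}.$$
If $p\nmid m$, then $x_m\in R$. Suppose that $x_m\in R$, and put $\varepsilon=1-\beta^m$ and $W=\mathrm{Fr}\,x_m$. Since $P_{pm}=(\mathrm{Fr}P_m)^p$,
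$$x_{pm}=\frac{(1+\varepsilon W)^p-1}{1-(1-\varepsilon)^p}.$$
Divide the numerator and denominator by $p\varepsilon$. They become congruent to $W$ and $1$ respectively, modulo $\varepsilon$ for odd $p$ and modulo $\varepsilon/2$ for $p=2$. We have $v_p(\varepsilon)=v_p(m)+1$ for odd $p$, and $v_2(\varepsilon)=v_2(m)+3$. Hence $x_{pm}\in R$ and $x_{pm}\equiv W\pmod{pmR}$.

By induction and Dwork's lemma, $\exp(\sum x_mX^m/m)=\sum b_jX^j$ with $b_j\in R$ and $b_0=1$. Put $(\beta)_i=\prod_{s=1}^i(1-\beta^s)$. Euler's identity
$$\exp\sum_{m\ge1}\frac{X^m}{m(1-\beta^m)}=\sum_{i\ge0}\frac{X^i}{(\beta)_i}$$
now gives
$$\exp\sum_{m\ge1}\frac{P_mX^m}{m(1-\beta^m)}=\Big(\sum_jb_jX^j\Big)\Big(\sum_i\frac{X^i}{(\beta)_i}\Big).$$
The coefficient of $X^i$ on the left lies in $\mathcal T_{i\delta}$. On the right it is $E_i/(\beta)_i$, because $(\beta)_i/(\beta)_{i-j}=\pi_j(\beta^i)$. ∎

## 6. Proof of Theorem 1

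Extend the scalars of $\mathcal T_j$ to the coefficient field of $F$. Congruences between series in this section are modulo $\mathfrak a$ unless stated otherwise.

**Step 1: theta series of mixed ranks.** For $s=r,r-1,\dots,0$, we construct $G_s\in\mathcal T_s$ such that all coefficients of $F-\sum_{j\ge s}G_j$ of rank at least $s$ lie in $\mathfrak a$.

Given the $G_j$ with $s<j\le r$, put $H=F-\sum_{j>s}G_j$. This is a mixed form of some level $Np^e$, and Proposition 9 applies to it. Hence
$$G_s=\sum_{L\in\mathcal S}\frac{a^*_H(L)}{|O(L)|}\,\theta_L^{(n)}$$
is a finite sum and lies in $\mathcal T_s$. By (1), all primitive rank $s$ coefficients of $H-G_s$ lie in $\mathfrak a$, and therefore so do all its rank $s$ coefficients. The coefficients of higher rank are unchanged. At the end we have
$$F\equiv\sum_{j=0}^rG_j,\qquad G_j\in\mathcal T_j.\tag{6}$$

**Step 2: the weight.** Apply Lemma 6 to any congruence of the form (6). It gives
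$$y^{2k}\chi_p(y)^2F\equiv\sum_j y^jG_j.$$
Look at a rank $r$ coefficient at which $F$ has a unit value. Only $G_r$ contributes, both here and in (6). This proves (a). Since $F$ is integral, we deduce that
$$F\equiv\sum_{j=0}^ry^{j-r}G_j\qquad\text{for all }y\in\mathbb Z_{(p)}^\times.\tag{7}$$

**Step 3: ranks congruent to $r$ modulo $\delta$.** Let $p$ be odd. The $G_j$ have bounded denominators. So we may average (7) over sufficiently close rational approximations to the $(p-1)$-st roots of unity in $\mathbb Z_p$. This gives
$$F\equiv\sum_{j\equiv r\ (\mathrm{mod}\ p-1)}G_j.$$
If $p>r+1$, only $G_r$ remains. Also $p\nmid|O(L)|$, since $GL_r(\mathbb Z)$ has no element of order $p$. This proves (c) for odd $p$. For $p=2$, part (c) concerns only $r=0$, and follows from (6).

Let $p=2$, and let $G^-$ be the sum of the $G_j$ with $j\not\equiv r\pmod2$. Taking $y=\pm1$ in (7) gives $2G^-\equiv0$. Hence $G^-\equiv\theta_0G^-$, because $\theta_0\equiv1\pmod2$. Replacing $G^-$ by $\theta_0G^-$ raises each of its ranks by one, and these ranks stay at most $r$.

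In both cases we now have
$$F\equiv\sum_{0\le i\le r/\delta}C_i,\qquad C_i\in\mathcal T_{r-i\delta}.$$

**Step 4: a single rank.** Apply (7) to this congruence, with $y=(1+p)^{-a}$ and $a\ge0$. We get $\sum_i\beta^{ai}C_i\equiv F$. By linearity,
$$\sum_i\pi(\beta^i)C_i\equiv\pi(1)F\qquad\text{for every }\pi\in\mathbb Z_{(p)}[Y].$$
Take $E_i$ from Proposition 10 and put $G=\sum_iE_iC_i\in\mathcal T_r$. The $b_j$ are integral, and $\pi_j(1)=0$ for $j\ge1$. Therefore
$$G=\sum_jb_j\sum_i\pi_j(\beta^i)C_i\equiv\sum_jb_j\pi_j(1)F=F.$$
This proves (b). ∎

**Denominators are necessary.** Let $p$ be odd, $A=A_{p-1}$ and $n\ge p$. The form
$$F=\tfrac1p\big(\theta_A^{(n)}(Z)-\theta^{(n)}_A(p^2Z)\big)$$
is integral, and $a_F^*(A)=|O(A)|/p=2(p-1)!$ is a unit. So $F$ is singular modulo $p$ of rank $r=p-1$. By (1), every $\mathcal O$-combination of rank $r$ theta series has $a^*(A)\in p\mathcal O$. Hence no such combination is congruent to $F$.

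## 7. Proof of Theorem 3

Let $p$ be odd and $p\nmid N$. We realize a given lattice as the fixed lattice of a $p$-group. This is a classical source of theta congruences; compare [BK1, §6.2] and [Sk].

**Lemma 11.** *Let $L$ have level dividing $Np^e$. Let $\ell\nmid2Np$ be a prime that is a nonresidue modulo $p$. There is a lattice $\Lambda$ of rank $2w(L)$ and level dividing $N\ell$ such that $\theta^{(n)}_\Lambda\equiv\theta_L^{(n)}\pmod p$ for all $n$.*

*Proof.* The $p$-part of $L^\#/L$ is an orthogonal sum of cyclic groups, of orders the $d_i>1$. Their generators have $Q$-values $\alpha_i/d_i$ modulo $\mathbb Z_p$, with $\alpha_i\in\mathbb Z_p^\times$.

Let $K_i$ be $A_{d_i-1}$ with its quadratic form multiplied by $c_i\in\{1,\ell\}$. It has level $c_id_i$. The $p$-part of $K_i^\#/K_i$ is cyclic of order $d_i$, with a generator of $Q$-value $c_i(d_i-1)/(2d_i)$. Choose $c_i$ so that $-\alpha_ic_i(d_i-1)/2$ is a square modulo $p$. Then the $p$-parts of the discriminant forms of $L$ and $K=\bigoplus K_i$ are anti-isometric.

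Let $\Lambda\supset L\oplus K$ be the even overlattice given by the graph of an anti-isometry. It is unimodular at $p$ and agrees with $L\oplus K$ at all other primes. So its level divides $N\ell$. Its rank is $\operatorname{rank}L+\sum(d_i-1)=2w(L)$, and $L$ is primitive in it.

The cyclic shift of coordinates on $A_{d_i-1}$ fixes only $0$ and acts trivially on $A_{d_i-1}^\#/A_{d_i-1}$. Hence the $p$-group $\prod\mathbb Z/d_i$ acts on $\Lambda$ with fixed lattice $L$. Counting its orbits on $\Lambda^n$ gives the congruence. ∎

**Proof of (a).** Lemma 11 shows that weight $w(L)$ occurs. Conversely, suppose that $F\equiv\theta_L^{(n)}\pmod{\mathfrak m}$. Then $a_F^*(L)\equiv|O(L)|$ is a unit, and Theorem 2 gives $k\ge w(L)$.

**Proof of (b).** Every rank $r<n$ satisfies $p>r+1$, so the numbers $|O(L)|$ are units. The listed theta series are therefore linearly independent: apply (1) to the largest rank occurring in a relation.

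Next let $F$ have nonzero reduction in the given space, of rank $r$. By Theorem 1(a) with $y=-1$, the rank $r$ is even. By Theorem 1(c), $F$ is congruent to a combination of the $\theta_L^{(n)}$ with $a_F^*(L)\notin\mathfrak m$. By Theorem 2, these $L$ satisfy the level condition and $w(L)\le k$. By Lemma 7, $\theta_L^{(1)}$ is congruent to $\phi(\tau,0)\in M^1_k(N,\chi)$, and (Q) then gives (2). So the reduction of $F$ lies in the span of the listed series.

It remains to show that each listed $\theta^{(n)}_L$ is the reduction of a form in $M^n_k(N,\chi)$. Choose distinct primes $\ell,\ell'\nmid2Np$ that are primitive roots modulo $p$. Let $\Lambda,\Lambda'$ be the corresponding lattices of Lemma 11, and put $w=w(L)\in\mathbb Z$. By (Q) and (2),
$$x^w\chi_\Lambda(x)\equiv x^k\chi(x)\pmod{\mathfrak m}\qquad\text{for $x$ prime to }N\ell p.$$
The Chinese remainder theorem gives $k\equiv w\pmod{p-1}$ and $\chi_\Lambda=\chi$ as characters modulo $N\ell$. In the same way, $\chi_{\Lambda'}=\chi$ modulo $N\ell'$.

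We now use the $q$-expansion principle in degree $n$ [FC, Ch. V]. It says that if a form of integral weight on $\Gamma^{(n)}(M)$, with $p\nmid M$, vanishes modulo $\mathfrak m$, then so do its translates by the full Siegel modular group.

By strong approximation, we can choose representatives $\gamma$ of $\Gamma_0^{(n)}(N\ell)\backslash\Gamma_0^{(n)}(N)$ inside $\Gamma^{(n)}(N\ell')$. Applying the principle to $\theta^{(n)}_\Lambda-\theta^{(n)}_{\Lambda'}$ gives
$$\theta^{(n)}_\Lambda|\gamma\equiv\theta^{(n)}_{\Lambda'}|\gamma=\theta^{(n)}_{\Lambda'}\equiv\theta^{(n)}_L\pmod{\mathfrak m}.$$
The number of representatives is $\prod_{i=1}^n(1+\ell^i)$. It is prime to $p$, because $\ell$ is a primitive root and $n<(p-1)/2$. So the average of the $\theta_\Lambda^{(n)}|\gamma$ is a form in $M^n_w(N,\chi)$ congruent to $\theta_L^{(n)}$.

Finally, since $p>n+3$, there is a form of degree $n$, level one and weight $p-1$ that is congruent to $1$ modulo $p$ [BN1]. Multiplying by its $(k-w)/(p-1)$-th power gives the required form of weight $k$. ∎
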